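# On the minimal order of finite-dimensional regulators for a reaction-diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest order of an output feedback controller that achieves setpoint regulation of a boundary-controlled reaction-diffusion equation with a prescribed decay rate. The output is a Dirichlet or Neumann trace. Available designs succeed when their order is large enough. We prove that the minimal order is comparable to the number $N_0$ of plant modes that are unstable or too slow. An explicit integral controller of order $(5/2+o(1))N_0$ solves the problem. Conversely, every linear controller that achieves the decay rate has order at least $(19/10-o(1))N_0$.

## I. Introduction

A finite-dimensional controller for a parabolic equation has two tasks. It must move finitely many slow modes, and it must keep the infinitely many remaining modes from destabilizing the loop. Lhachemi and Prieur [1] showed that this is compatible with setpoint regulation when both the input and the output act at the boundary. Their controller couples an integrator with an observer of $N$ modes. It works whenever certain matrix inequalities hold, and these are feasible for $N$ large enough.

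The same type of conclusion is found throughout the literature. It appears in the early designs [2]–[4], in the LMI approach [5], [6], in the small-gain and Lyapunov criteria [7], [8], and in the robust regulators of [9]. The closest recent work is that of Li, Fridman and Weiss [10], who design error feedback regulators for general exosystems, again for a sufficiently large observer. Several of these papers give a test for a candidate order. To our knowledge, none bounds the required order in terms of the number of modes to be moved, or shows that additional states are unavoidable. For finite-dimensional all-pole plants, lower bounds on the order were obtained in [11].

This paper treats both questions for the three configurations of [1]. Let $\delta$ be the required decay rate and $N_0$ the number of open-loop eigenvalues in $[-\delta,\infty)$. Let $m^*$ be the minimal order of a regulator with rate $\delta$. We prove that $N_0\le m^*\le C(N_0+1)$, with $C$ independent of $\delta$ and of the constant reaction coefficient. We also prove that, as $N_0\to\infty$,

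$$
\frac{19}{10}\le\liminf\frac{m^*}{N_0}\le\limsup\frac{m^*}{N_0}\le\frac52 .
$$

Thus "large enough" is replaced by the optimal growth rate, and no linear design achieves order $N_0+o(N_0)$. The diffusion coefficient need only be $C^1$, instead of $C^2$ as in [1]. We do not determine the exact asymptotic constant.

Our controller is obtained from a Padé approximant rather than from an observer. It assigns a real closed-loop pole of high multiplicity, an idea known for delay equations as multiplicity-induced dominancy [12]. Its analysis uses Hermite's formula, as in Saff's treatment of de Montessus' theorem [13]. The lower bound uses the subharmonic limit method of Eremenko and Sodin [14] and a boundary maximum argument in the spirit of Jack's lemma [16].

Section II collects notation and classical facts. Section III constructs the controller when the measured and regulated outputs coincide. Section IV treats the crossed configuration. The lower bound is proved in Section V, and Section VI concludes.

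## II. Notation and properties

Fix $p\in C^1([0,1])$ and $q\in C^0([0,1])$ with $p>0$ and $q\ge0$. Let $\mathcal Af=-(pf')'+qf$ act on the functions $f\in H^2(0,1)$ with $f(1)=0$ and either $f'(0)=0$ (case D) or $f(0)=0$ (case N). Its eigenvalues $0<\lambda_1<\lambda_2<\cdots$ satisfy [19]

$$
N(\mu):=\#\{j:\lambda_j\le\mu\}\sim\frac{\sqrt\mu}{\pi}\int_0^1\frac{dx}{\sqrt{p(x)}}\qquad(\mu\to\infty).\tag{1}
$$

Let $\varphi(\cdot,\sigma)$ solve $(p\varphi')'-q\varphi=\sigma\varphi$, with $(\varphi,\varphi')=(1,0)$ at $x=0$ in case D and $(\varphi,\varphi')=(0,1)$ in case N. The function $\Phi(\sigma)=\varphi(1,\sigma)$ is entire of order $1/2$, and

$$
\Phi(\sigma)=\Phi(0)\prod_{j\ge1}(1+\sigma/\lambda_j).
$$

We use the continuous subharmonic functions

$$
U_a(\zeta)=\int_0^a\log|\zeta+w^2|\,dw,\qquad
\psi(\zeta)=\int_0^\infty\log\Big|1+\frac{\zeta}{w^2}\Big|\,dw=\pi\operatorname{Re}\sqrt\zeta .
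$$

For $\eta,w\ge0$, direct integration gives

$$
\begin{aligned}
U_a(\eta^2)&=a\log(a^2+\eta^2)+2\eta\arctan(a/\eta)-2a,\\
U_a(-w^2)&=(a+w)\log(a+w)+(a-w)\log|a-w|-2a .
\end{aligned}\tag{2}
$$

Set $\ell_j=\lambda_j/\mu$. By (1), the measures $N(\mu)^{-1}\sum_j\delta_{\sqrt{\ell_j}}$ converge to Lebesgue measure on $(0,\infty)$. Moreover $\sum_{\ell_j>L}\ell_j^{-1}\le CN(\mu)L^{-1/2}$ for $L\ge1$. Hence, for $a,b\ge1$ and as $\mu\to\infty$,

$$
\begin{aligned}
\frac1{N(\mu)}\sum_{\ell_j\le a^2}\log|\zeta+\ell_j|&\to U_a(\zeta),\\
\frac1{N(\mu)}\sum_{\ell_j>b^2}\log\Big|1+\frac\zeta{\ell_j}\Big|&\to\int_b^\infty\log\Big|1+\frac\zeta{w^2}\Big|dw=\psi(\zeta)-U_b(\zeta)+\text{const}.
\end{aligned}\tag{3}
$$

The convergence is locally uniform off $[-a^2,0]$ and off $(-\infty,-b^2]$, respectively. Both sums are locally uniformly bounded above in $\mathbb C$.

Let $\kappa$ lie on the circle with real diameter $[x_-,x_+]$, and let $v=(x_+-\operatorname{Re}\kappa)/(x_+-x_-)\in[0,1]$. Comparing coefficients gives

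$$
(\tau-\kappa)(\tau-\bar\kappa)=(1-v)(\tau-x_+)^2+v(\tau-x_-)^2,\qquad\tau\in\mathbb C.\tag{4}
$$

Finally, we recall three results on subharmonic functions in $\mathbb C$.

**(P1)** [17, Sec. 3.2] A sequence that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence $g^{(k)}$ converging in $L^1_{\rm loc}$ to a subharmonic function $g$. In the latter case, $\limsup g^{(k)}(\zeta_k)\le g(\zeta)$ whenever $\zeta_k\to\zeta$.

**(P2)** [18, Ch. 4] If $g\le A\log|\zeta|+O(1)$ at infinity, its Riesz measure $\varpi$ has mass at most $A$. If also $g(\zeta_0)>-\infty$, then $g(\zeta)-g(\zeta_0)=\int\log\frac{|\zeta-\tau|}{|\zeta_0-\tau|}\,d\varpi(\tau)$.

**(P3)** (Eremenko, Sodin and Fuglede [14], [15]) If three subharmonic functions have subharmonic pairwise minima, then the minimum of all three is subharmonic.

## III. Dirichlet or Neumann measurement and regulation control

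We consider

$$
z_t=(pz_x)_x+(q_c-q)z,\qquad z(t,1)=u(t),\tag{5}
$$

in one of two cases:

- case D: $z_x(t,0)=0$ and $y(t)=z(t,0)$;
- case N: $z(t,0)=0$ and $y(t)=z_x(t,0)$.

We assume $q_c\ge0$, since a negative constant can be absorbed into $q$. For $\delta>0$, put

$$
\mu=q_c+\delta,\qquad N_0=N(\mu).
$$

A controller of order $m$ with reference $r$ is a real system

$$
\dot\xi=A_c\xi+B_cy+B_rr,\qquad u=C_c\xi,\qquad\xi(t)\in\mathbb R^m.\tag{6}
$$

The controllers of [1] have this form with $m=N+2$. We call (6) a *regulator with rate $\delta$* if two conditions hold:

- all closed-loop eigenvalues satisfy $\operatorname{Re}s<-\delta$;
- for each constant reference $r_e$, the regulated output equals $r_e$ at equilibrium.

The least order of such a regulator is denoted by $m^*$. In this section the regulated output is $y$.

### A. Spectral reduction

A closed-loop eigenvector for $s$ has $z=y\,\varphi(\cdot,s-q_c)$, with $(sI-A_c)\xi=B_cy$ and $C_c\xi=\Phi(s-q_c)y$. The closed-loop eigenvalues are therefore the zeros of

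$$
\chi(s)=d(s)\Phi(s-q_c)+n(s),\tag{7}
$$

where $d=\det(sI-A_c)$ and $n=-C_c\operatorname{adj}(sI-A_c)B_c$. Conversely, any real pair with $d$ monic of degree $m$ and $\deg n<m$ is realized by a triple $(A_c,B_c,C_c)$ in companion form.

### B. Control design

Let $\zeta=(s-q_c)/\mu$, so that $\operatorname{Re}s\ge-\delta$ reads $\operatorname{Re}\zeta\ge-1$. With $\ell_0=q_c/\mu\in[0,1)$, we have $s=\mu(\zeta+\ell_0)$. Fix $a=1.8$ and $b=2.5$, and define

$$
P=\prod_{j\ge0,\ \ell_j\le a^2}(\zeta+\ell_j),\qquad
R=\prod_{a^2<\ell_j\le b^2}(\zeta+\ell_j),\qquad
Q=\prod_{\ell_j>b^2}\Big(1+\frac\zeta{\ell_j}\Big).
$$

Then $s\Phi(s-q_c)=c\,PRQ$ for a real constant $c\neq0$. Set

$$
\nu=\deg P,\qquad m=\deg(PR)=1+N(b^2\mu),\qquad k=\nu+m-1,\qquad\omega=(\zeta+\theta)^k,
$$

where $\theta>1$ is fixed in Lemma 1. We seek a monic polynomial $d_1$ of degree $m-1$ and a polynomial $n_1$ of degree less than $\nu$ such that

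$$
d_1PQ+n_1=O\big((\zeta+\theta)^k\big)\qquad(\zeta\to-\theta).\tag{8}
$$

This is a system of $k$ linear equations in $k$ unknowns. The controller is the realization of

$$
d=\mu^{m-1}s\,d_1,\qquad n=c\mu^{m-1}Rn_1,\qquad B_r=-B_c.\tag{9}
$$

It has order $m$, contains an integrator, and is driven by $y-r$ only. Its characteristic function is

$$
\chi=c\mu^{m-1}R\,(d_1PQ+n_1).\tag{10}
$$

The factor $R$ cancels a band of fast plant poles. The resulting gap in the spectrum leaves room for the two contours used below. Put $x_*=4.84=2.2^2$ and

$$
H_\theta(\zeta)=U_a(\zeta)+U_b(\zeta)-\psi(\zeta)-(a+b)\log|\zeta+\theta|+2(a+b).
$$

**Lemma 1.** *There are $\theta\in(1,2)$ and a piecewise smooth Jordan curve $\Gamma_1\subset\{\operatorname{Re}\zeta>-4\}$, surrounding $[-a^2,0]$, such that $\min_{\Gamma_1}H_\theta>H_\theta(-x_*)$.*

**Proof.** Formula (2) gives $H_1(-x_*)<7.04$ and $H_1(1/9)>7.18$.

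Let $\kappa$ lie on the circle with diameter $[-1,1/9]$, with parameter $v<1$. By (4):

- $|\kappa+w^2|\ge\sqrt{1-v}\,(1/9+w^2)$ for all $w$, with equality at $w=1$;
- $|\kappa+w^2|\le1/9+w^2$ for $w\ge b$.

Since $\psi-U_b$ is the integral over $(b,\infty)$ in (3), up to a constant, we obtain

$$
H_1(\kappa)-H_1(1/9)\ge\big(a-(a+b)\big)\log\sqrt{1-v}\ge0 .
$$

By (2), the function $w\mapsto H_1(-w^2)$ is convex on $(1,a]$. At $w=1.75$ its value exceeds $7.168$ and its derivative lies in $(-1.3,0)$. Hence it exceeds $7.1$ on $(1,a]$.

Thus $H_1>7.1$ on the union of the circle and $[-a^2,-1]$, with $H_1(-1)=+\infty$. This inequality persists on a neighborhood of the union. Take for $\Gamma_1$ the outer boundary of a thin neighborhood, and then take $\theta>1$ close to $1$. $\square$

**Lemma 2.** *There is $\mu_0>0$, depending only on $p$ and $q$, such that for $\mu\ge\mu_0$ the system (8) has a real solution for which $d_1PQ+n_1$ does not vanish in $\operatorname{Re}\zeta\ge-1$.*

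**Proof.** Let $E=P/(\omega Q)$, and let $\Gamma_2$ be the line $\operatorname{Re}\zeta=-x_*$, oriented upward. Since $k/N_0\to a+b$, (3) shows that $N_0^{-1}\log|E|\to H_\theta+\text{const}$ uniformly on $\Gamma_1\cup\{-x_*\}$. This convergence is uniform in $\ell_0$. By Lemma 1,

$$
|E(-x_*)|\,\max_{\Gamma_1}|E|^{-1}\to0 .\tag{11}
$$

We next bound $E$ on $\Gamma_2$. Let $\tau=-x_*+i\eta$ and $\varrho=x_*-\theta<3.84$. Each factor of $Q$ has its smallest modulus at $\eta=0$. By concavity of the logarithm,

$$
\Big|\frac{P(\tau)}{P(-x_*)}\Big|^2\le\Big(1+\frac{\eta^2}{\varrho^2}\Big)^{S},\qquad
S=\sum_{j\ge0,\ \ell_j\le a^2}\max\Big(1,\frac{\varrho^2}{(x_*-\ell_j)^2}\Big).
$$

The trapezoidal bound for a convex function gives

$$
\limsup\frac S{N_0}\le1+\int_1^{1.8}\Big(\frac{3.84}{4.84-w^2}\Big)^2dw\le1+0.4\,(1+5.76)<4.3=a+b .
$$

So $k-S\ge2$ for large $\mu$, and

$$
|E(\tau)|\le|E(-x_*)|\,(1+\eta^2/\varrho^2)^{-1}.\tag{12}
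$$

Equip the polynomials $n_1$ of degree less than $\nu$ with the norm $\|n_1\|=\sup_{\Gamma_2}|n_1/P|$. Write the principal part of $n_1/(\omega Q)$ at $-\theta$ as $\Pi/\omega$, where $\deg\Pi<k$. The remainder

$$
e[n_1]=\frac{n_1}{\omega Q}-\frac\Pi\omega
$$

is holomorphic for $\operatorname{Re}\zeta>-b^2$ and is $O(1/|\zeta|)$ to the right of $\Gamma_2$. Apply Cauchy's formula on $\Gamma_2$. The term $\Pi/\omega$ contributes nothing, as one sees by closing the contour to the left. Hence

$$
e[n_1](\zeta)=\frac1{2\pi i}\int_{\Gamma_2}\frac{n_1(\tau)}{P(\tau)}\,\frac{E(\tau)\,d\tau}{\zeta-\tau},\qquad\operatorname{Re}\zeta>-x_* .
$$

With (12), this yields

$$
\sup_{\operatorname{Re}\zeta\ge-4}|e[n_1]|\le3|E(-x_*)|\,\|n_1\|.\tag{13}
$$

For $f$ holomorphic in $\operatorname{Re}\zeta>-x_*$, let $\mathcal If$ be the polynomial of degree less than $\nu$ that interpolates $\omega Qf$ at the zeros of $P$, counted with multiplicity. For $\zeta$ outside $\Gamma_1$, Hermite's formula reads

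$$
\frac{\mathcal If(\zeta)}{P(\zeta)}=\frac1{2\pi i}\oint_{\Gamma_1}\frac{f(\tau)}{E(\tau)}\frac{d\tau}{\zeta-\tau}.
$$

Therefore $\|\mathcal If\|\le C_1\max_{\Gamma_1}|f/E|$, where $C_1$ depends only on $\Gamma_1$.

By (11) and (13), the linear map $n_1\mapsto\mathcal Ie[n_1]$ has norm at most

$$
\varepsilon=3C_1|E(-x_*)|\max_{\Gamma_1}|E|^{-1},
$$

and $\varepsilon\to0$. When $\varepsilon<1/2$, the equation $n_1=\mathcal I(1+e[n_1])$ has a unique solution, which is real. Write $e=e[n_1]$. On $\operatorname{Re}\zeta\ge-4$ we have $\sup|e|\le\varepsilon(1+\sup|e|)$, so $|e|<1$ there.

By the definition of $e$,

$$
\omega Q(1+e)=n_1+Q(\omega-\Pi).
$$

The interpolation condition says that $P$ divides $\omega-\Pi$. The quotient $d_1$ is real and monic, of degree $k-\nu=m-1$. Then $d_1PQ+n_1=\omega Q(1+e)$. This function satisfies (8) and has no zero in $\operatorname{Re}\zeta\ge-1$. $\square$

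### C. Equilibrium condition and dynamics of deviations

Assume $\mu\ge\mu_0$. By (10) and Lemma 2, all zeros of $\chi$ satisfy $\operatorname{Re}s<-\delta$. In particular, each constant reference $r_e$ determines a unique equilibrium.

At equilibrium, the controller equations give $d(0)u_e=-n(0)(y_e-r_e)$. Since $d(0)=0$ and $n(0)=\chi(0)\ne0$, we obtain $y_e=r_e$. We denote deviations from this equilibrium by $\Delta z$, $\Delta\xi$ and $\Delta r$.

As in [1], put $\tilde z=z-\beta u$, with $\beta(x)=x^2$ in case D and $\beta(x)=x$ in case N. Then

$$
\tilde z_t=-\mathcal A\tilde z+q_c\tilde z+\big((p\beta')'+(q_c-q)\beta\big)u-\beta\dot u,\qquad
\dot u=C_cA_c\xi+C_cB_c(y-r).
$$

Here $y=\tilde z(t,0)$ in case D and $y=\tilde z_x(t,0)+u$ in case N. The vector $Z=(\Delta\tilde z,\Delta\xi)$ thus satisfies

$$
\dot Z=\mathcal FZ+\mathcal B\Delta r\tag{14}
$$

in $\mathcal X_0=L^2\times\mathbb R^m$, where $\mathcal B\in\mathcal X_0$. The operator $\mathcal F$ has domain $\mathcal X_1=D(\mathcal A)\times\mathbb R^m$. It is the sum of $\operatorname{diag}(-\mathcal A,0)$ and an operator that is bounded from $H^{7/4}\times\mathbb R^m$ to $\mathcal X_0$.

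### D. Stability analysis and regulation assessment

**Theorem 1.** *Let $q_c\ge0$ and $\delta>0$ satisfy $\mu=q_c+\delta\ge\mu_0$. Then (9) is a regulator with rate $\delta$, of order*

$$
m=1+N(25\mu/4)=(5/2+o(1))N_0 .
$$

*There is $C>0$ with the following property. Let $r$ be continuous and $r_e\in\mathbb R$. Let $z_0\in H^1(0,1)$ satisfy $z_0(1)=C_c\xi(0)$, and also $z_0(0)=0$ in case N. Then the mild solution satisfies, for $t>0$,*

$$
\|\Delta z(t)\|_{H^1}+\|\Delta\xi(t)\|\le C\big(e^{-\delta t}\mathcal E_0+\mathcal R(t)\big),\tag{15}
$$

$$
|y(t)-r(t)|\le C\big(t^{-\vartheta}e^{-\delta t}\mathcal E_0+\mathcal R(t)\big).\tag{16}
$$

*Here $\vartheta=0$ in case D, $\vartheta=3/8$ in case N, and*

$$
\mathcal E_0=\|\Delta z_0\|_{H^1}+\|\Delta\xi(0)\|,\qquad
\mathcal R(t)=\sup_{\tau\in[0,t]}e^{-\delta(t-\tau)}|\Delta r(\tau)|.
$$

**Proof.** The first assertion follows from Section III-C and (1).

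The perturbation of $\operatorname{diag}(-\mathcal A,0)$ in (14) has relative bound zero. Hence $\mathcal F$ has compact resolvent and generates an analytic semigroup [20, Sec. 3.2]. Its growth bound equals its spectral abscissa, which is less than $-\delta$.

Let $\mathcal X_\alpha=[\mathcal X_0,\mathcal X_1]_\alpha$. Interpolation gives $\delta'>\delta$ such that

$$
\|e^{t\mathcal F}\|_{\mathcal X_\alpha\to\mathcal X_\gamma}\le Ct^{\alpha-\gamma}e^{-\delta't},\qquad0\le\alpha\le\gamma\le1 .
$$

For $\gamma\in\{1/2,7/8\}$, the variation of constants formula yields

$$
\|Z(t)\|_{\mathcal X_\gamma}\le Ct^{1/2-\gamma}e^{-\delta t}\|Z(0)\|_{\mathcal X_{1/2}}+C\mathcal R(t)\int_0^\infty\tau^{-\gamma}e^{-(\delta'-\delta)\tau}d\tau .
$$

The space $\mathcal X_{1/2}$ is the form domain of $\mathcal A$ times $\mathbb R^m$, so it carries the $H^1\times\mathbb R^m$ norm. This proves (15), and (16) in case D. The space $\mathcal X_{7/8}$ embeds in $H^{7/4}\times\mathbb R^m$, hence in $C^1([0,1])\times\mathbb R^m$. This proves (16) in case N. $\square$

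**Remark 1.** If $\mu<\mu_0$, apply Theorem 1 with the larger rate $\mu_0-q_c$. A regulator of order $1+N(25\max(\mu,\mu_0)/4)$ therefore exists in all cases.

**Remark 2.** The proof that $y_e=r_e$ uses only $d(0)=0$ and $n(0)\neq0$. The steady-state error thus remains zero under constant disturbances, and under model errors that preserve stability.

## IV. Dirichlet measurement and Neumann regulation control

Consider case D with measurement $y(t)=z(t,0)$ and regulated output $y_r(t)=z_x(t,1)$. Every steady state has the form $y_e\varphi(\cdot,-q_c)$, so regulation requires

$$
g:=\varphi_x(1,-q_c)\neq0 .
$$

This condition says that $(pf')'+(q_c-q)f=0$ has no nonzero solution with $f'(0)=f'(1)=0$. It is equivalent to the assumption made in [1] for this configuration.

**Theorem 2.** *If $g\ne0$, then Theorem 1 and Remark 1 hold for the regulated output $y_r$, with $B_r=-B_c/g$ and $\vartheta=3/8$.*

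**Proof.** The closed loop is that of Section III with reference $r/g$. Thus $y_e=r_e/g$ and $y_{r,e}=r_e$. The trace $\Delta z_x(t,1)$ is bounded by a multiple of $\|Z(t)\|_{\mathcal X_{7/8}}$. $\square$

## V. Lower bound on the order of the controller

The next result concerns stabilization alone. It allows $\deg n\le m$ in (7), so it also covers controllers with direct feedthrough.

**Theorem 3.** *Let $M<19/10$. In both cases D and N, there is $\mu_1$, depending only on $p$, $q$ and $M$, with the following property. If $q_c+\delta\ge\mu_1$ and a controller of order $m$ leaves no closed-loop eigenvalue in $\operatorname{Re}s>-\delta$, then $m>MN_0$.*

Throughout this section, $W=1.9$, $X=W^2$ and $U=U_W$. We argue by contradiction. Suppose that there is a sequence of such controllers with $\mu\to\infty$ and $m\le MN(\mu)$, where $0<M<W$.

### A. Passage to the limit

Use the variable $\sigma=s-q_c$. Then $\chi$ has no zero in $\operatorname{Re}\sigma>-\mu$. The real function $n/\chi$ equals $1$ at $\sigma=-\lambda_1$ and tends to $0$ as $\sigma\to+\infty$. Hence there is $\sigma_0>-\lambda_1$ at which

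$$
n=d\,\Phi=\chi/2 .\tag{17}
$$

Set

$$
\mu'=\max\big(\mu,(\sigma_0+2\mu)/X\big),\qquad\zeta=\sigma/\mu',\qquad N'=N(\mu').
$$

Note that $m\le MN'$. Along a subsequence, $\mu/\mu'\to\theta\in[0,1]$ and $\sigma_0/\mu'\to\zeta_0\ge0$, where

$$
\text{(i) }\ \theta=1\text{ and }\zeta_0\le X-2,\qquad\text{or}\qquad\text{(ii) }\ \zeta_0+2\theta=X .\tag{18}
$$

In both cases, $\zeta_0$ belongs to the half-plane $\mathbb H=\{\operatorname{Re}\zeta>-\theta\}$.

Call a triple $(g_0,g_1,g_2)$ of subharmonic functions in $\mathbb C$ *admissible* if none is identically $-\infty$, all are invariant under $\zeta\mapsto\bar\zeta$, and:

- **(A1)** at every point, at least two of the three values equal their maximum;
- **(A2)** $g_1-\psi$ is subharmonic, and both $g_1-\psi$ and $g_2$ are at most $M\log|\zeta|+O(1)$ at infinity;
- **(A3)** $g_0$ is harmonic in $\mathbb H$, and $\min(g_1,g_2)(\zeta_0)\ge g_0(\zeta_0)$.

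**Lemma 3.** *An admissible triple exists.*

**Proof.** By (3), after moving a constant factor from $\Phi$ to $d$, we have $\frac1{N'}\log|\Phi|\to\psi$ in $L^1_{\rm loc}$. Multiply $d$ and $n$ by a common constant so that the maximum of $\max(|d|,|n|)$ on the unit disc is $1$. Both polynomials are then bounded by $\max(1,|\zeta|)^m$.

By (P1), along a subsequence, the functions

$$
\tfrac1{N'}\log|\chi|,\qquad\tfrac1{N'}\log|d\Phi|,\qquad\tfrac1{N'}\log|n|
$$

converge to limits $g_0,g_1,g_2$, possibly identically $-\infty$. The normalization prevents $g_1$ and $g_2$ from both being identically $-\infty$.

Each of $|\chi|,|d\Phi|,|n|$ is at most twice the larger of the other two. So the three functions $\max(g_i,g_j)$ agree almost everywhere, hence everywhere. This is (A1). Property (A2) follows from the bounds on $d$ and $n$.

If $g_0\equiv-\infty$, then $g_1=g_2$. This is impossible, because the circular means of $g_1$ grow like $|\zeta|^{1/2}$, while $g_2$ grows at most logarithmically.

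Every compact subset of $\mathbb H$ is eventually free of zeros of $\chi$. Hence $g_0$ is harmonic in $\mathbb H$, and the convergence to $g_0$ is locally uniform there. Now (17) and (P1) give (A3). In particular, $g_1$ and $g_2$ are finite at $\zeta_0$. $\square$

### B. Properties of admissible triples

For an admissible triple, let $V=\min_{i\ne j}(g_i+g_j)$. By (A1),

$$
V=g_0+\min(g_1,g_2)=g_1+\min(g_0,g_2).\tag{19}
$$

**Lemma 4.** *The function $V-\psi$ is subharmonic, and its Riesz measure has mass at most $2M$.*

**Proof.** Let $g^*=\max_ig_i$. By (A1), the subharmonic functions $g_i+g^*$ have pairwise minima $g_i+g_j$, which are subharmonic. The minimum of all three is $V$. So $V$ is subharmonic by (P3).

We show that the Riesz measure of $V$ dominates that of $\psi$, which is carried by $\mathbb R$. Let $g$ be subharmonic and invariant under conjugation, with Riesz measure $\varpi_g$. For $x$ in a bounded interval, the Riesz decomposition on a large disc gives, for almost every $x$,

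$$
D_\eta g(x):=\frac{g(x+i\eta)-g(x)}\eta=\int\frac1{2\eta}\log\Big|1+\frac{\eta^2}{(x-\tau)^2}\Big|\,d\varpi_g(\tau)+O(\eta),
$$

where the integral is over that disc.

For real $\tau$, the kernel is nonnegative, has integral $\pi$ in $x$, and concentrates at $\tau$ as $\eta\downarrow0$. For nonreal $\tau$, rescaling shows that its $L^1(dx)$ norm equals

$$
\frac12\int_{\mathbb R}\Big|\log\big|1+(x-i\operatorname{Im}\tau/\eta)^{-2}\big|\Big|\,dx .
$$

This quantity is uniformly bounded and tends to $0$ as $\eta\downarrow0$. By dominated convergence, $D_\eta g\to\pi\varpi_g|_{\mathbb R}$ weakly, and the negative part of $D_\eta g$ tends to $0$ in $L^1_{\rm loc}$.

By (19), $D_\eta V\ge D_\eta g_1+\min(D_\eta g_0,D_\eta g_2)$. It follows that

$$
\varpi_V|_{\mathbb R}\ge\varpi_{g_1}|_{\mathbb R}\ge\varpi_\psi ,
$$

so $V-\psi$ is subharmonic. The mass bound follows from $V-\psi\le(g_1-\psi)+g_2$, (A2) and (P2). $\square$

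**Lemma 5.** *Let $B$ be an open disc centered on $\mathbb R$ with $\overline B\subset\mathbb H$. There is an admissible triple for which $V-\psi$ is harmonic in $B$.*

**Proof.** Start from any admissible triple. On $\mathbb H$, put

$$
h_1=g_1-g_0,\qquad h_2=g_2-g_0,\qquad h=\min(h_1,h_2)=V-2g_0 .
$$

The functions $h_1-\psi$, $h_2$ and $h-\psi$ are subharmonic. By (A1), $h_1=h_2$ where $h\ge0$, and $\max(h_1,h_2)=0$ where $h<0$.

Let $\hat h-\psi$ be the Poisson modification of $h-\psi$ in $B$. It is subharmonic in $\mathbb H$ and harmonic in $B$. Also $\hat h\ge h$, with equality outside $B$.

On a component of the open set $\{\hat h<0\}$, both $h_1$ and $h_2$ are nonpositive, and one of them vanishes at any given point. By the maximum principle, exactly one of them vanishes identically on that component. Define $\hat h_i=0$ on the components where $h_i\equiv0$, and $\hat h_i=\hat h$ elsewhere in $\mathbb H$.

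Each $\hat h_i$ is upper semicontinuous. This is clear on $\{\hat h<0\}$. At the other points it follows from $\hat h_i\le\max(\hat h,0)$, which is an equality there.

Moreover, $\hat h_i\ge\hat h$ everywhere. So $\hat h_1-\psi$ inherits the sub-mean inequality from $\hat h-\psi$ at each point where $\hat h_1=\hat h$. The remaining points form an open set on which $\hat h_1=h_1$. Hence $\hat h_1-\psi$ is subharmonic in $\mathbb H$. The same argument applies to $\hat h_2$.

Outside $B$ we have $\hat h_i=h_i$. We may therefore replace $g_i$ by $g_0+\hat h_i$ in $\mathbb H$, for $i=1,2$. The new triple satisfies (A1) by construction, as well as (A2). It satisfies (A3) because $\hat h(\zeta_0)\ge h(\zeta_0)\ge0$. Its function $V$ equals $2g_0+\hat h$ in $\mathbb H$. $\square$

Let $\Sigma$ be the circle with diameter $[-X,\zeta_0]$.

**Lemma 6.** *For every admissible triple, there is $\kappa\in\Sigma\setminus\{\zeta_0\}$ such that*

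$$
(V-2U)(\kappa)\ge(V-2U)(\zeta_0).
$$

**Proof.** Let $c_0$ and $R_0$ be the center and radius of $\Sigma$, and let $\zeta^*$ denote the reflection of $\zeta$ in $\Sigma$. Put $f_i=g_i-U$.

The function $f_1=(g_1-\psi)+(\psi-U)$ is subharmonic in $\mathbb C$. The function $f_2$ is subharmonic outside $\Sigma$, and $f_2\le(M-W)\log|\zeta|+O(1)$ at infinity. Hence

$$
f_1(\zeta)+f_2(\zeta^*)-(W-M)\log\frac{|\zeta-c_0|}{R_0}
$$

is subharmonic inside $\Sigma$, since it is bounded above near $c_0$. It is upper semicontinuous up to $\Sigma$.

Let $\kappa$ maximize $f_1+f_2$ on $\Sigma$, with maximum $2\Lambda$. The maximum principle gives, inside $\Sigma$,

$$
f_1(\zeta)+f_2(\zeta^*)\le2\Lambda+(W-M)\log\frac{|\zeta-c_0|}{R_0}.\tag{20}
$$

We claim that there is no function $G$, subharmonic near $\kappa$ and with $G(\kappa)=\Lambda$, such that $G(\zeta)+G(\zeta^*)$ is bounded by the right side of (20) for all $\zeta$ inside $\Sigma$ near $\kappa$. Indeed, use the coordinate $\log\frac{\zeta-c_0}{\kappa-c_0}$, in which the reflection is that in the imaginary axis. The mean of $G$ over a circle of small radius $\epsilon$ about the origin would be at most $\Lambda-(W-M)\epsilon/\pi$. This contradicts the sub-mean inequality.

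First suppose that $\kappa=\zeta_0$. By (19),

$$
G=\min(f_1,f_2)=(V-\psi)+(\psi-U)-g_0 ,
$$

which is subharmonic in $\mathbb H$. By (A1) and (A3), $g_1(\zeta_0)=g_2(\zeta_0)$, so $G(\kappa)=\Lambda$. Together with (20), this contradicts the claim. Hence $\kappa\ne\zeta_0$.

Next suppose that $g_0(\kappa)<\min(g_1,g_2)(\kappa)$. Then $f_1(\kappa)=f_2(\kappa)=\Lambda$ by (A1). By upper semicontinuity, $f_0<\Lambda-\epsilon'$ near $\kappa$ for some $\epsilon'>0$. By (A1) again, near $\kappa$ we have

$$
G:=\max(f_1,\Lambda-\epsilon')=\max(f_2,\Lambda-\epsilon').
$$

This function is subharmonic, and $G<\Lambda+\epsilon'/2$ near $\kappa$. The sum $G(\zeta)+G(\zeta^*)$ thus either equals $f_1(\zeta)+f_2(\zeta^*)$ or is less than $2\Lambda-\epsilon'/2$. In both cases it obeys the bound (20) near $\kappa$, which again contradicts the claim.

Therefore $g_0(\kappa)\ge\min(g_1,g_2)(\kappa)$, so $V(\kappa)=g_1(\kappa)+g_2(\kappa)$. Consequently,

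$$
(V-2U)(\kappa)=2\Lambda\ge(f_1+f_2)(\zeta_0)\ge(V-2U)(\zeta_0).\qquad\square
$$

### C. An explicit inequality

Define

$$
\rho(\tau)=\frac{|\tau+X|}{|\tau-\zeta_0|},\qquad\rho_0=\rho(-\theta).
$$

By (18), $\rho_0\ge1$, with equality in case (ii). For $v\in(0,1]$, set

$$
F(w)=\log\big(1-v+v\rho(-w^2)^2\big),\qquad I(v)=\int_0^WF\,dw-\int_W^\infty F\,dw .
$$

**Lemma 7.** *There is $c_1>0$ such that $I(v)\ge2W\log\big(1+v(\rho_0^2-1)\big)+c_1v$ for all $v\in(0,1]$.*

**Proof.** The function $\rho(-w^2)=|X-w^2|/(w^2+\zeta_0)$ decreases on $(0,W]$ and is less than $1$ for $w>W$. Let $\alpha=\zeta_0/X\in[0,1]$ and $\gamma\in(0,1)$. The length of $\{w>W:\rho<\gamma\}$ minus the length of $\{w<W:\rho<\gamma\}$ equals

$$
W\Big(\sqrt{\tfrac{1+\gamma\alpha}{1-\gamma}}+\sqrt{\tfrac{1-\gamma\alpha}{1+\gamma}}-2\Big).
$$

This expression is nondecreasing in $\alpha\in[0,1]$ and nonnegative at $\alpha=0$. Where $\rho<1$, we have

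$$
-F=\int_\rho^1\frac{2v\gamma}{1-v+v\gamma^2}\,d\gamma ,
$$

and the integrand is at least $2v\gamma$. By Fubini's theorem, the set $\{\rho<1\}$ contributes at least $Kv$ to $I(v)$, where

$$
K=W\int_0^12\gamma\Big(\frac1{\sqrt{1-\gamma}}+\frac1{\sqrt{1+\gamma}}-2\Big)d\gamma=W\,\frac{10-4\sqrt2}{3}>2.75 .
$$

The set $\{\rho\ge1\}$ contributes a nonnegative amount. This settles case (ii).

In case (i), $\zeta_0=\eta^2\in[0,1.61]$ with $\eta\ge0$, and $\rho_0=2.61/(1+\zeta_0)$. For $w\le1$ we have $\rho(-w^2)\ge\rho_0$. Put $J=1+v(\rho_0^2-1)$. Since $v\rho_0^2/J\le1$, concavity of the logarithm gives

$$
F(w)-\log J=\log\Big(1+\frac{v\rho_0^2}J\Big(\frac{\rho^2}{\rho_0^2}-1\Big)\Big)\ge\frac{v\rho_0^2}J\log\frac{\rho^2}{\rho_0^2}.
$$

Direct integration gives

$$
T:=\int_0^1\log\frac{\rho(-w^2)^2}{\rho_0^2}\,dw=3.8\log\frac{29}9-4\eta\arctan\frac1\eta .
$$

Using $\log J\le(J-1)/\sqrt J$ and the arithmetic-geometric mean inequality, we obtain

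$$
\begin{aligned}
I(v)-2W\log J&\ge Kv+\frac{v\rho_0^2}JT-2.8\log J\\
&\ge\frac{v\rho_0}{\sqrt J}\Big(2\sqrt{KT}-2.8\,(\rho_0-\rho_0^{-1})\Big).
\end{aligned}
$$

Now $\rho_0\ge\sqrt J$ and $2.8^2/(4K)<0.713$. So it suffices to show that

$$
T>\Theta:=0.713\,(\rho_0-\rho_0^{-1})^2 .
$$

The function $T$ is convex and decreasing in $\eta$. The function $\Theta$ is convex and decreasing in $\zeta_0\in[0,1.61]$. We bound $T$ from below by tangents and $\Theta$ from above by chords.

| Range of $\zeta_0=\eta^2$ | Lower bound for $T$ | Upper bound for $\Theta$ |
|---|---|---|
| $[0,0.16]$ | $4.11-4.02\eta$ (tangent at $\eta=0.3$) | $3.536-7.57\eta^2$ |
| $[0.16,0.64]$ | $3.64-2.83\eta$ (tangent at $\eta=0.5$) | $2.88-3.46\eta^2$ |
| $[0.64,1.61]$ | $1$ (from the value at $\eta=1.27$) | $0.67$ |

In the first two rows, the differences are $0.574-4.02\eta+7.57\eta^2$ and $0.76-2.83\eta+3.46\eta^2$. Both have negative discriminant. Hence $T>\Theta$ throughout. $\square$

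### D. Proof of Theorem 3 and minimal order

Choose $\rho_1>\rho_0$ with $2W(\rho_1^2-\rho_0^2)<c_1$. Since $\rho_1>1$, the set $B=\{\rho>\rho_1\}$, including $\zeta_0$, is an open disc centered on $\mathbb R$. Its leftmost point lies to the right of $-\theta$, so $\overline B\subset\mathbb H$.

Take the triple given by Lemma 5 for this disc. Let $\kappa$ be the point given by Lemma 6, and let $v\in(0,1]$ be its parameter in (4). Lemma 6, the integral formulas for $U$ and $\psi$, and (4) give

$$
(V-\psi)(\kappa)-(V-\psi)(\zeta_0)\ge(2U-\psi)(\kappa)-(2U-\psi)(\zeta_0)=\tfrac12I(v).
$$

The Riesz measure $\varpi$ of $V-\psi$ is invariant under conjugation, has mass at most $2M$, and is carried by $\{\rho\le\rho_1\}$. By (P2) and (4), the left side above equals

$$
\frac12\int\log\frac{|\tau-\kappa|\,|\tau-\bar\kappa|}{|\tau-\zeta_0|^2}\,d\varpi(\tau)\le M\log\big(1+v(\rho_1^2-1)\big).
$$

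Therefore

$$
I(v)\le2W\log\big(1+v(\rho_0^2-1)\big)+2Wv(\rho_1^2-\rho_0^2).
$$

Since $v>0$, this contradicts Lemma 7 and proves Theorem 3. $\square$

**Corollary 1.** *Consider any of the three configurations, assuming $g\neq0$ in the crossed one. There is $C$, depending only on $p$ and $q$, such that*

$$
N_0\le m^*\le C(N_0+1)\qquad\text{for all }q_c\ge0,\ \delta>0 .
$$

*Moreover, as $q_c+\delta\to\infty$,*

$$
\frac{19}{10}\le\liminf\frac{m^*}{N_0}\le\limsup\frac{m^*}{N_0}\le\frac52 .
$$

**Proof.** Everything except $m^*\ge N_0$ follows from Theorems 1–3, Remark 1 and (1).

For a regulator with rate $\delta$, the function $\chi$ is transcendental entire of order less than one, and its zeros $s_j$ lie in $\operatorname{Re}s<-\delta$. Hence $\chi'/\chi=\sum_j(s-s_j)^{-1}$ has positive real part in $\operatorname{Re}s\ge-\delta$. By induction, no derivative of $\chi$ vanishes there.

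Since $\deg n<m$, the $m$-th derivatives of $\chi$ and $d(s)\Phi(s-q_c)$ coincide. The latter function has at least $N_0$ zeros in $[-\delta,\infty)$. Rolle's theorem then forces $m\ge N_0$. $\square$

**Remark 3.** For $p=1$ and $q=0$, the minimal order lies between $0.60\sqrt{q_c+\delta}$ and $0.80\sqrt{q_c+\delta}$ once $q_c+\delta$ is large. Theorem 3 also applies to the observer of [1]. Its dimension must be at least $(19/10-o(1))N_0$, whatever the gains and whatever the method of stability analysis.

## VI. Conclusion

The minimal order of a setpoint regulator for the boundary-controlled reaction-diffusion equation grows linearly with the number of modes to be moved. Asymptotically, $2.5$ controller states per mode are sufficient and $1.9$ are necessary.

Whether $m^*/N_0$ converges, and to which constant, remains open. The threshold $\mu_0$ is not made explicit. The results concern the order only, and give no estimate of the robustness margins or of the numerical conditioning of the controller.

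## References

[1] H. Lhachemi and C. Prieur, "Finite-dimensional observer-based PI regulation control of a reaction-diffusion equation," arXiv:2012.05062.

[2] R. Curtain, "Finite-dimensional compensator design for parabolic distributed systems with point sensors and boundary input," *IEEE Trans. Automat. Control*, 27 (1982), 98–104.

[3] Y. Sakawa, "Feedback stabilization of linear diffusion systems," *SIAM J. Control Optim.*, 21 (1983), 667–676.

[4] M. J. Balas, "Finite-dimensional controllers for linear distributed parameter systems: exponential stability using residual mode filters," *J. Math. Anal. Appl.*, 133 (1988), 283–296.

[5] R. Katz and E. Fridman, "Constructive method for finite-dimensional observer-based control of 1-D parabolic PDEs," *Automatica*, 122 (2020), 109285.

[6] H. Lhachemi and C. Prieur, "Finite-dimensional observer-based boundary stabilization of reaction-diffusion equations with either a Dirichlet or Neumann boundary measurement," *Automatica*, 135 (2022), 109955.

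[7] L. Grüne and T. Meurer, "Finite-dimensional output stabilization for a class of linear distributed parameter systems – a small-gain approach," arXiv:2104.06102.

[8] M. Bajodek, H. Lhachemi and G. Valmorbida, "Design of low-dimensional controllers for high-dimensional systems," arXiv:2310.13477.

[9] L. Paunonen and D. Phan, "Reduced order controller design for robust output regulation," *IEEE Trans. Automat. Control*, 65 (2020).

[10] B. Li, E. Fridman and G. Weiss, "Output regulation for linear parabolic systems using finite-dimensional tracking-error-based control," arXiv:2607.23032.

[11] Q.-G. Wang, T. H. Lee and J.-B. He, "Towards minimal-order stabilizers for all-pole plants," *Systems Control Lett.*, 31 (1997), 49–57.

[12] I. Boussaada, G. Mazanti and S.-I. Niculescu, "Padé approximation and hypergeometric functions: a missing link with the spectrum of delay-differential equations," arXiv:2208.06459.

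[13] E. B. Saff, "An extension of Montessus de Ballore's theorem on the convergence of interpolating rational functions," *J. Approx. Theory*, 6 (1972), 63–67.

[14] A. Eremenko and M. Sodin, "Value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory," *Algebra i Analiz*, 3 (1991), no. 1; English translation in *St. Petersburg Math. J.*, 3 (1992). See also A. Eremenko, "Value distribution and potential theory," arXiv:math/0304332.

[15] A. Eremenko, B. Fuglede and M. Sodin, "On the Riesz charge of the lower envelope of δ-subharmonic functions," *Potential Anal.*, 1 (1992), 191–204.

[16] I. S. Jack, "Functions starlike and convex of order α," *J. London Math. Soc.* (2), 3 (1971), 469–474.

[17] L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.

[18] W. K. Hayman and P. B. Kennedy, *Subharmonic Functions*, vol. I, Academic Press, 1976.

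[19] A. Zettl, *Sturm–Liouville Theory*, American Mathematical Society, 2005.

[20] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
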